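\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\items}{\mathcal{M}}

\begin{document}

\title{Short proofs for picking sequences for chores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider picking sequences that divide $m$ indivisible chores among $n$ agents with additive disvaluations. Feige and Huang (2022) proved that, whatever the entitlements, some picking sequence holds every greedy agent to $1.733$ times her chore share, and hence to $1.733$ times her anyprice share. We give a self-contained proof of about one page. It uses an explicit quota for each agent and one application of Chebyshev's sum inequality, and needs no fractional allocations. The same lemma on quotas also gives a short proof of their ratio of $\frac85$ for equal entitlements.
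\end{abstract}

\section{Introduction}

A set $\items$ of $m$ indivisible chores is to be divided among $n$ agents. Agent $i$ has a nonnegative additive {\em disvaluation} function $c_i$ and an {\em entitlement} (or {\em responsibility}) $b_i$, where $\sum_i b_i=1$. Agents of entitlement~$0$ will be given no chores, so we discard them and assume that every $b_i$ is positive.

A {\em picking sequence} names one agent for each of $m$ rounds, and in each round the named agent takes one of the remaining chores. The sequence may depend on $m$ and on the entitlements, but not on the disvaluations. An agent is {\em greedy} if she always takes a remaining chore of least disvalue to her. The guarantees below hold for each greedy agent, no matter how the others pick.

\subsection{Fairness notions}

Our benchmark is the following share, due to Feige and Huang~\cite{FH}.

\begin{definition}
Let $d_1\ge \dots\ge d_m$ be the disvalues of the chores for agent $i$, let $d_t=0$ for $t>m$, and let $k=\lfloor 1/b_i\rfloor$. Her {\em chore share} is
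$$CS_i=\max\Big\{\, b_i\sum_{t} d_t,\;\; d_1,\;\; d_k+d_{k+1}\Big\}.$$
\end{definition}

It bounds two better known shares from below. The {\em anyprice share} $APS_i$~\cite{BEF} is the maximum, over nonnegative prices that sum to~$1$, of the least disvalue of a bundle whose price is at least $b_i$. To see that $CS_i\le APS_i$, use for the three terms, respectively, prices proportional to the disvalues, price~$1$ on the worst chore, and price $\frac1{k+1}<b_i$ on each of the $k+1$ worst chores. (If $m\le k$, the third term is at most the second.) For equal entitlements, the {\em maximin share} $MMS_i$~\cite{Budish} is the minimum, over partitions of $\items$ into $n$ bundles, of the largest disvalue of a bundle. Under any prices, one of these bundles has price at least $\frac1n$, so $APS_i\le MMS_i$.

\subsection{Our results}

We give a simpler proof of the main theorem of~\cite{FH}.

\begin{theorem}[Feige and Huang]
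\label{thm:arbitrary}
For every $m$ and every vector of entitlements, one can compute in polynomial time a picking sequence under which each greedy agent $i$ incurs disvalue at most $1.733\cdot CS_i$, and so at most $1.733\cdot APS_i$.
\end{theorem}

The whole proof is in Section~\ref{sec:arbitrary}. In Section~\ref{sec:equal} we reuse its only lemma to prove the companion result of~\cite{FH}.

\begin{theorem}[Feige and Huang]
\label{thm:equal}
For every $m$ and every number of agents of equal entitlement, one can compute in polynomial time a picking sequence under which each greedy agent $i$ incurs disvalue at most $\frac85\cdot CS_i$, and so at most $\frac85\cdot MMS_i$.
\end{theorem}

\subsection{Related work}

Liu, Sidney and van Vliet~\cite{LSV} obtained a ratio of $\frac53$ for scheduling on identical machines when only the order of the job sizes is known. Aziz, Li and Wu~\cite{ALW} obtained this ratio for the MMS of chores, using picking sequences. The improvement to $\frac85$ in~\cite{FH} is listed in the recent paper~\cite{LLTZ} as the best known ratio from ordinal information. It is also shown in~\cite{FH} that picking sequences cannot beat $\frac32$ for large $n$ and $m$. With access to the disvalues one can reach $\frac{13}{11}$~\cite{HS}.

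For arbitrary entitlements, a ratio of~$2$ to the APS appears in~\cite{BEF,LLW}. The ordinal algorithm of Li, Li and Wu~\cite{LLW} already compensates agents who take the worst chores by sparing them the other chores. Deriving a picking sequence from rounded multiples of the entitlements is familiar from apportionment~\cite{CSS}.

Our proofs owe several ingredients to~\cite{FH}. These are the idea of giving the $n$ worst chores to the agents in order of increasing entitlement, the function $s$ of Section~\ref{sec:arbitrary} with its constant $1.466$, the covering constraints, and the ``ridge'' and the three classes of agents of Section~\ref{sec:equal}, with their rates. What is new is the form of the quotas, the bound in Lemma~\ref{lem:quota}, and the two arguments showing that the quotas cover all chores.

\subsection{Overview of our proof techniques}

We limit the number of picks that agent $i$ makes in the last $t$ rounds by a quota. The quota follows one line while $t\le 1/b_i$, and a higher parallel line afterwards. Now write her disvalue as an integral over thresholds $z\in[0,CS_i]$, counting her chores of disvalue above $z$. At most $1/b_i$ chores exceed $CS_i/2$, so the lower line applies to half of the thresholds. Her ratio is therefore at most the average of the heights of the two lines at $t=1/b_i$. It remains to check that for every $t$ the quotas sum to at least $t$.

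For arbitrary entitlements this check is Chebyshev's sum inequality. In~\cite{FH}, Theorem~\ref{thm:arbitrary} is proved by building a fractional allocation in five steps, tracking and repairing surpluses and deficits, bounding its disvalue by a case analysis, and then rounding it by a matching argument. We need none of these steps.

For equal entitlements we compare the sum of the quotas with an integral that depends only on $t/n$. This handles all $n$ together. It replaces the separate treatment of small $n$, the lemma on doubling $n$, and the schedule of period $40$ for eight blocks of agents that are used in~\cite{FH}.

\subsection{Discussion and open problems}

We do not improve either constant, and we do not revisit the other results of~\cite{FH}. The proof of Theorem~\ref{thm:equal} gains from the fact that agents of equal entitlement do not all lose a full chore to rounding at the same $t$. We do not know how to secure a similar gain for arbitrary entitlements, or whether picking sequences achieve $\frac85$ there.

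\section{Picking sequences for arbitrary entitlements}
\label{sec:arbitrary}

Suppose that each agent $i$ is given three numbers $0\le s_i\le\beta_i\le\alpha_i$. For an integer $t\ge0$, her {\em quota} is
$$
q_i(t)=
\begin{cases}
\lfloor \beta_i+s_i(b_it-1)\rfloor & \text{if } b_it\le 1,\\
\lfloor \alpha_i+s_i(b_it-1)\rfloor & \text{if } b_it> 1.
\end{cases}
$$
Note that $q_i$ is nonnegative and nondecreasing.

\begin{lemma}
\label{lem:quota}
Suppose that the {\em covering constraint} $\sum_i q_i(t)\ge t$ holds for $t=1,\dots,m$. Then there is a picking sequence, computable with $O(nm)$ evaluations of quotas, under which each greedy agent $i$ incurs disvalue at most $\frac{\alpha_i+\beta_i}{2}\cdot CS_i$.
\end{lemma}

\begin{proof}
Start with empty sets $R_1,\dots,R_n$. For $t=1,\dots,m$, add $t$ to some set $R_i$ that has fewer than $q_i(t)$ elements. Such a set exists, because the sets hold only $t-1$ elements in total. Since quotas are nonnegative and nondecreasing, at the end $|R_i\cap\{1,\dots,t\}|\le q_i(t)$ for all $0\le t\le m$. For each $t\in R_i$, let agent $i$ pick in the round in which exactly $t$ chores remain.

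Fix a greedy agent $i$, with disvalues $d_1\ge\dots\ge d_m$. Any $t$ chores include one of disvalue at most $d_t$, so she incurs at most $\sum_{t\in R_i}d_t$. If $CS_i=0$ this sum is~$0$. Otherwise, scale so that $CS_i=1$, and let $T(z)$ be the number of chores of disvalue greater than $z$. As $d_1\le1$, we have
$$\int_0^1 b_iT(z)\,dz=b_i\sum_t d_t\le 1 .$$
As $d_k+d_{k+1}\le 1$ for $k=\lfloor 1/b_i\rfloor$, we have $d_{k+1}\le\frac12$. Thus $b_iT(z)\le b_ik\le1$ for all $z\ge\frac12$. Bounding the quota by the line with $\alpha_i$ for $z<\frac12$, and by the line with $\beta_i$ for $z\ge\frac12$, gives
\begin{align*}
\sum_{t\in R_i}d_t
&=\int_0^1 \big|R_i\cap\{1,\dots,T(z)\}\big|\,dz
\;\le\;\int_0^1 q_i(T(z))\,dz\\
&\le \frac{\alpha_i}{2}+\frac{\beta_i}{2}+s_i\int_0^1\big(b_iT(z)-1\big)\,dz
\;\le\;\frac{\alpha_i+\beta_i}{2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
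Number the agents so that $b_1\le\dots\le b_n$, and put $B_i=b_1+\dots+b_i$. Let $\tau=1.466$, and let $s(u)=\min\{\tau,\frac{\tau-1}{1-u}\}$ for $0\le u<1$, with $s(1)=\tau$. Choose
$$s_i=s(B_i),\qquad \beta_i=\tau,\qquad \alpha_i=2 .$$
Then $\frac{\alpha_i+\beta_i}{2}=1.733$, and the quotas are computable in polynomial time. By Lemma~\ref{lem:quota}, it suffices to check the covering constraints.

If $t\ge i$, then $b_it\ge B_i$, so $\tau+s_i(b_it-1)\ge\tau-s_i(1-B_i)\ge1$, and hence $q_i(t)\ge1$. This proves the covering constraints for $t\le n$.

Now let $t>n$. Every agent satisfies
\begin{equation}
\label{eq:linear}
q_i(t)\ge 1+s_i(b_it-1).
\end{equation}
Indeed, for $b_it\le1$ this follows from $q_i(t)\ge1$, and for $b_it>1$ it follows from $\alpha_i=2$. Next, $s$ is nondecreasing, so its right-endpoint Riemann sum is at least its integral:
\begin{equation}
\label{eq:rate}
\sum_i b_is_i\;\ge\;\int_0^1 s(u)\,du\;=\;(\tau-1)\Big(\ln\frac{\tau}{\tau-1}+1\Big)\;>\;0.466\cdot2.146\;>\;1 .
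\end{equation}
(Here $\ln\frac{1.466}{0.466}=1.1461\ldots$) Finally, put $y_i=t-1/b_i$, so that $\sum_i b_iy_i=t-n>0$. Both $s_i$ and $y_i$ are nondecreasing in $i$, which gives Chebyshev's sum inequality:
\begin{equation}
\label{eq:chebyshev}
\sum_i b_is_iy_i-\Big(\sum_i b_is_i\Big)\Big(\sum_i b_iy_i\Big)
=\sum_{i<j}b_ib_j(s_j-s_i)(y_j-y_i)\;\ge\;0 .
\end{equation}
Applying~\eqref{eq:linear}, \eqref{eq:chebyshev} and~\eqref{eq:rate}, in this order,
\[
\sum_i q_i(t)\;\ge\; n+\sum_i b_is_iy_i\;\ge\; n+\Big(\sum_i b_is_i\Big)(t-n)\;\ge\; t .\qedhere
\]
\end{proof}

\section{Picking sequences for equal entitlements}
\label{sec:equal}

Here $b_i=\frac1n$ for all $i$, and we write $x=t/n$. Each agent will have a {\em type} $u\in[0,1]$. Her parameters $s$ and $\beta$ are read from the following table, and $\alpha=\frac{16}{5}-\beta$. The last column is the upper line of her quota.
$$
\renewcommand{\arraystretch}{1.7}
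\begin{array}{c|c|c|c}
\text{type} & s & \beta & L(u,x)=\alpha+s(x-1)\\ \hline
0\le u\le\frac58 & \frac{3}{5(1-u)} & \frac85 & \frac85+\frac{3(x-1)}{5(1-u)}\\
\frac58\le u\le\frac34 & \frac85 & \frac85 & \frac{8x}{5}\\
\frac34\le u\le1 & \frac{6}{5u} & \frac{6}{5u} & \frac{16}{5}+\frac{6(x-2)}{5u}
\end{array}
$$
The rows agree at their common endpoints. In each row $0\le s\le\beta\le\alpha$, and
\begin{equation}
\label{eq:ridge}
\beta-s(1-u)\ge1,\qquad \alpha+s(1-u)\ge2 .
\end{equation}
(In the three rows, the first expression equals $1$, $\frac{8u}{5}$, $\frac65$, and the second equals $\frac{11}5$, $\frac{8(2-u)}{5}$,~$2$.)

\begin{lemma}
\label{lem:average}
For every $x\ge2$, the integral $G(x)=\int_0^1\lfloor L(u,x)\rfloor\,du$ is at least $x$.
\end{lemma}

\begin{proof}
Inspecting the three rows, we see that for $x\ge 2$:
\begin{itemize}
\item $L(u,x)\ge2$ for all $u$;
\item $L(u,x)\ge3$ whenever $1-u\le\frac37(x-1)$;
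\item $L(u,x)\ge4$ whenever $1-u\le\frac14(x-1)$ and $x\ge\frac83$.
\end{itemize}
For $2\le x\le\frac83$, this gives $G(x)\ge2+\frac37(x-1)\ge x$. For $\frac83\le x\le\frac{11}3$, it gives
$$G(x)\ge 2+\min\Big\{1,\frac37(x-1)\Big\}+\frac14(x-1).$$
The right-hand side is concave in $x$ and is at least $x$ at both ends of this interval, hence throughout it. For $x\ge\frac{11}3$, we use $\lfloor L\rfloor\ge L-1$ and integrate:
\begin{align*}
G(x)&\ge 1+\Big(\frac35\ln\frac83+\frac15\Big)(x-1)+\Big(\frac65\ln\frac43\Big)(x-2)\\
&\ge 1+0.788(x-1)+0.344(x-2)\;=\;1.132x-0.476\;\ge\; x.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Let the type $u_i$ of agent $i$ be the point of $I_i=[\frac{i-1}n,\frac in]$ nearest to $\frac34$. Then $\frac{\alpha_i+\beta_i}2=\frac85$, and the quotas are computable in polynomial time. By Lemma~\ref{lem:quota}, it again suffices to check the covering constraints.

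If $t\ge i$, then $x\ge u_i$, so $q_i(t)\ge1$ by~\eqref{eq:ridge}. If $t\ge2n+1-i$, then $x>1$ and $x\ge2-u_i$, so $q_i(t)\ge2$ by~\eqref{eq:ridge}. Thus the {\em ridge} $1,2,\dots,n,n,\dots,2,1$ respects the quotas, which proves the covering constraints for $t\le2n$.

Now let $t>2n$, so that $x>2$. As a function of $u$, the value $L(u,x)$ is nondecreasing on $[0,\frac34]$ and nonincreasing on $[\frac34,1]$. Hence $u_i$ maximizes it over $I_i$, and by Lemma~\ref{lem:average},
\[
\sum_i q_i(t)=\sum_i\lfloor L(u_i,x)\rfloor\;\ge\;\sum_i n\int_{I_i}\lfloor L(u,x)\rfloor\,du\;=\;nG(x)\;\ge\; nx=t .\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{ALW}
{\sc Aziz, H., Li, B., and Wu, X.}
\newblock Approximate and strategyproof maximin share allocation of chores with ordinal preferences.
\newblock {\em Mathematical Programming\/} (2022).

\bibitem{BEF}
{\sc Babaioff, M., Ezra, T., and Feige, U.}
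\newblock Fair-share allocations for agents with arbitrary entitlements.
\newblock In {\em ACM Conference on Economics and Computation\/} (2021). arXiv:2103.04304.

\bibitem{Budish}
{\sc Budish, E.}
\newblock The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\newblock {\em Journal of Political Economy 119}, 6 (2011), 1061--1103.

\bibitem{CSS}
{\sc Chakraborty, M., Schmidt-Kraepelin, U., and Suksompong, W.}
\newblock Picking sequences and monotonicity in weighted fair division.
\newblock arXiv:2104.14347 (2021).

\bibitem{FH}
{\sc Feige, U., and Huang, X.}
\newblock On picking sequences for chores.
\newblock In {\em ACM Conference on Economics and Computation\/} (2023). arXiv:2211.13951 (2022).

\bibitem{HS}
{\sc Huang, X., and Segal-Halevi, E.}
\newblock A reduction from chores allocation to job scheduling.
\newblock In {\em ACM Conference on Economics and Computation\/} (2023), p.~908.

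\bibitem{LLW}
{\sc Li, B., Li, Y., and Wu, X.}
\newblock Almost (weighted) proportional allocations for indivisible chores.
\newblock In {\em The ACM Web Conference\/} (2022). arXiv:2103.11849.

\bibitem{LLTZ}
{\sc Lin, Z., Liu, S., Tao, B., and Zhou, S.}
\newblock Comparison-based fair division of indivisible chores.
\newblock arXiv:2609.08687 (2026).

\bibitem{LSV}
{\sc Liu, W.-P., Sidney, J.~B., and van Vliet, A.}
\newblock Ordinal algorithms for parallel machine scheduling.
\newblock {\em Operations Research Letters 18\/} (1996), 223--232.

\end{thebibliography}

\end{document}
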